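\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dR}{\mathrm{dR}}

\title{Geometric $G$-functions from Constant Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Urbanik's height bound for fibres with a CM summand in a degenerating family of smooth projective varieties. The original proof handles the finite places with $p$-adic Hodge theory. We build the $G$-functions from the Zariski cohomology of the singular fibre with integer coefficients, and their relations at finite places then follow from Grothendieck's vanishing theorem. We also shorten the deduction of the resulting cases of the Zilber--Pink conjecture in $\mathcal{M}_g$ and $\cA_g$.
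\end{abstract}

\tableofcontents

\section{Introduction}

Fix $g \geq 2$. Let $\mathcal{B} \subset \overline{\mathcal{M}}_g$ consist of the stable curves whose components are smooth and have genera adding up to at most $g-2$. Say that an abelian variety \emph{has a CM factor} if one of its non-zero isogeny factors has complex multiplication. Urbanik proved the following \cite[Thm.~1.1]{Urb}.

\begin{thm}\label{curves}
If $C \subset \mathcal{M}_{g,\C}$ is an irreducible Hodge-generic curve whose closure meets $\mathcal{B}$, then only finitely many points of $C$ have a Jacobian with a CM factor.
\end{thm}

This is a case of a statement about abelian varieties, which also contains \cite[Thm.~1.3]{Urb}. By the \emph{monodromy logarithm} at a point we mean the logarithm of the unipotent part of the local monodromy.

\begin{thm}\label{abelian}
Let $C \subset \cA_{g,\C}$ be an irreducible Hodge-generic curve, with $g \geq 2$. Suppose that the monodromy logarithm at some point at infinity of $C$ has rank at least two. Then only finitely many points of $C$ have a CM factor.
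\end{thm}

Both rest on the central result of \cite{Urb}, a height bound valid in every cohomological degree. Our main purpose is to give a simpler proof of it.

Let $K \subset \C$ be a number field, and $f : X \to S$ a flat projective family of geometrically connected varieties over a smooth curve, all defined over $K$. Suppose $f$ is smooth of relative dimension $n$ over a dense open set $S'$. Let $\V$ be the primitive part of $R^w f_* \Q$ on $S'$, where $1 \leq w \leq n$.

\begin{defn}\label{terms}
(a) At a normal crossing of a singular fibre, a product of small loops around $w$ of the branches gives a real torus in the nearby fibres. This is a \emph{vanishing cycle of degree $w$} induced by the crossing.

(b) A \emph{CM summand} of $\V_x$ is a simple $\Q$-Hodge summand $W$ whose algebraic endomorphisms form a field of degree $\dim W$.

(c) $\V$ is \emph{absolutely simple} if its algebraic monodromy group, that is, the identity component of the Zariski closure of the monodromy, acts irreducibly on $\V_x \otimes \C$.
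\end{defn}

\begin{thm}[{\cite[Thm.~1.5]{Urb}}]\label{main}
Assume that $\V$ is absolutely simple. Assume that the fibre at some $s_0 \in S(K)$ has simple normal crossings inducing two vanishing cycles of degree $w$ which are linearly independent as functionals on a nearby fibre of $\V$. Let $\cS$ be the set of $x \in S'(\C)$ such that
\begin{itemize}
\item[-] every Hodge endomorphism of $\V_x$ is induced by an algebraic correspondence on $X_x$; and
\item[-] $\V_x$ has a CM summand.
\end{itemize}
Then $\cS \subset S(\Qb)$, and for each logarithmic Weil height $\theta$ on $S$ there are $\kappa, a > 0$ with
\[ \theta(\xi) \leq \kappa\, [K(\xi):K]^a \qquad \text{for all } \xi \in \cS . \]
\end{thm}

\begin{rem}
Definition \ref{terms}(c) is the sense in which simplicity is used in \cite[\S\S6.1--6.2]{Urb}, where the base is replaced by finite covers and simplicity is applied to the identity component. Neither that proof nor ours treats local systems which split on a finite cover.
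\end{rem}

\subsection{Strategy and Previous Work}

\subsubsection{The $G$-function Method}

Like Urbanik, we follow Andr\'e \cite[Ch.~IX--X]{And89}. Certain periods near $s_0$ are $G$-functions. If their values at $\xi$ satisfy one non-trivial polynomial relation at all places where they converge, then a theorem of Bombieri and Andr\'e bounds the height of $\xi$ by a power of the degree of the relation.

The difficulty lies at the finite places. Their number is not controlled by $[K(\xi):K]$, so the relation must not depend on the place. Daw and Orr achieved this for products of elliptic curves by means of Tate's uniformization \cite{DO25}. For general families, Urbanik constructs $p$-adic vanishing cycles on the pro-\'etale site, identifies the $G$-functions with their $p$-adic periods, and obtains relations from the Galois action and the Hodge--Tate decomposition \cite[\S\S2--5]{Urb}.

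\subsubsection{Constant Cocycles}

We work with the cohomology classes dual to the vanishing cycles. These are represented by \v{C}ech cocycles with constant integer values on a Zariski open cover of $X_{s_0}$. Constants are closed differential forms, so such a cocycle defines a de Rham class on the formal neighbourhood of $X_{s_0}$, even over $\cO_K[[t]]$. The coordinates of this class are our $G$-functions.

At an infinite place, the value $\beta$ of the class at $\xi$ is a rational Betti class. At a finite place, $\beta$ comes from the Zariski cohomology of the reduction of $X_\xi$. A variety of dimension $w$ has no Zariski cohomology in degree $2w$. Hence at every finite place
\[ \int_Z \beta \times \beta = 0 \qquad \text{for all $w$-dimensional subvarieties } Z \subset X_\xi \times X_\xi . \]
This is the required relation. Its proof uses no \'etale cohomology, period rings or rigid geometry.

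\subsubsection{Point Counting}

To pass from heights to finiteness we count eigenvectors of endomorphisms, using the theorem of Habegger and Pila \cite{HP}. Compared with \cite[\S\S7--8, App.~A]{Urb}, this avoids the height estimates for Mumford--Tate groups and Siegel sets, the Andr\'e--Oort theorem, and the separate treatment of $g=2$. Over $\Qb$ it also avoids the Ax--Schanuel theorem. For curves not defined over $\Qb$ we keep Urbanik's brief argument.

\subsection{Additional Related Work}

Appendix B of \cite{Urb} shortens the $p$-adic comparison by quoting results on the pro-\'etale cohomology of Stein spaces. Daw and Orr \cite{DO23} replace $p$-adic Hodge theory by rigid uniformization for abelian schemes with totally multiplicative degeneration. For $g=2$ and curves over $\Qb$, the preprint \cite{OAI} treats points with a CM elliptic factor with no condition at the boundary.

The link between the weight zero part of a limit mixed Hodge structure and the topology of a non-archimedean space is due to Berkovich \cite{Ber}. It motivates our construction, though we do not use it. Andr\'e \cite{And25} also points to graph homology as the source of an integral structure at finite places. Our relations at infinite places are those of Andr\'e, Papas \cite{Pap} and Urbanik. The choice of parameter in \S\ref{param} is a simple form of \cite[Lem.~5.1]{DO25}. Point counting for CM factors goes back to \cite{DO21}.

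\subsection{Notational Conventions}

We write $m$ for the rank of $\V$, and $\eta$ for the polarization class on the smooth fibres. De Rham cohomology is always the hypercohomology of the complex of K\"ahler differentials, without logarithmic poles, even for singular morphisms. We put $\cH = R^w f_* \Omega^\bullet_{X/S}$, a coherent sheaf on $S$, and let $\cV \subset \cH|_{S'}$ be the primitive summand. Cohomology of a scheme with coefficients in $\Z$ refers to the Zariski topology.

Theorem \ref{main} is insensitive to enlarging $K$, passing to a finite cover of $S$, and deleting finitely many points other than $s_0$. We do all three freely.

\section{Cohomological Preliminaries}

\subsection{Vanishing Cycles and Weights}

We use the standard theory of limit mixed Hodge structures \cite[Ch.~11]{PSt}. Let $s$ be near $s_0$, give $H = H^w(X_s(\C),\Q)$ its limit mixed Hodge structure, and let $N$ be the monodromy logarithm. Then $N^{w+1}=0$, and
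\[ W_0H = \operatorname{im} N^w, \qquad W_{2w-1}H = \ker N^w . \]
The non-primitive summand $\eta H^{w-2}$ is killed by $N^w$, so $W_0H \subset \V_s$. We shall use the hypothesis on $s_0$ only through the condition
\begin{equation}\label{N}
\operatorname{rank} N^w \geq 2. \tag{N}
\end{equation}

\begin{lem}\label{vanishing}
A vanishing cycle of degree $w$ induced by a normal crossing annihilates $\ker N^w$. In particular, the hypothesis of Theorem \ref{main} implies \eqref{N}.
\end{lem}

\begin{proof}
Let $U$ be the smooth locus of $X_{s_0}$, and number the branches $z_i = 0$ of the crossing suitably. The cycle is the deformation to $X_s$ of a torus $|z_2| = \cdots = |z_{w+1}| = \epsilon$ lying in $U \cap \{z_1 = 0\}$. The complex of nearby cycles restricts to the constant sheaf on $U$. This gives a morphism of mixed Hodge structures $H \to H^w(U(\C),\Q)$ \cite{Sai}, through which integration over the cycle factors. On $H^w(U(\C),\Q)$, integration over the torus is a $w$-fold residue. It therefore kills $W_{2w-1}$, which is represented by logarithmic forms with at most $w-1$ polar factors.
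\end{proof}

\subsection{Constant Cocycles}

The \emph{nerve} of a finite open cover is the simplicial complex of its non-empty intersections. An integer-valued cocycle on the nerve is a \v{C}ech cocycle for the constant sheaf $\Z$, and so defines a cohomology class. A class on $X_{s_0}(\C)$ extends uniquely to the preimage of a small disc around $s_0$. We call its restriction to $X_s(\C)$ its \emph{specialization}.

\begin{prop}\label{cocycles}
Assume \eqref{N}. After a finite base change, shrinking $S$ to an affine neighbourhood of $s_0$, and modifying $X$ above $s_0$, there is an embedding $X \subset \mathbb{P}^r_S$ with the following property. The nerve $\Sigma$ of the cover of $X_{s_0}$ by the sets $x_l \neq 0$ carries two integer-valued $w$-cocycles $a_1, a_2$ whose specializations are linearly independent elements of $\V_s$.
\end{prop}

\begin{proof}
By \cite[Ch.~II]{KKMS} we may assume that $f$ is semistable at $s_0$. Write $D = \bigcup D_i$ for the reduced fibre, and enlarge $K$ so that its strata are defined over $K$. By the local invariant cycle theorem, specialization is a morphism of mixed Hodge structures $H^w(D(\C),\Q) \to H$ with image $\ker N \supset W_0H$. By strictness it maps $W_0$ onto $W_0H$. Now blow up the strata of $D$ in order of increasing dimension. This makes each non-empty intersection $D_\sigma = \bigcap_{i \in \sigma} D_i$ irreducible. Surjectivity on $W_0$ persists, because the old specialization map factors through the new one.

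Consider the resolution
\[ 0 \to \Z_D \to \bigoplus_i \Z_{D_i} \to \bigoplus_{i<j} \Z_{D_i \cap D_j} \to \cdots . \]
In the Zariski topology the sheaves $\Z_{D_\sigma}$ are flasque, so $H^*(D,\Z)$ is the cohomology of the dual complex of $D$. In the classical topology the same resolution defines the weight filtration. Thus the image of $H^w(D,\Z)$ in $H^w(D(\C),\Q)$ spans $W_0$. By \eqref{N}, two Zariski classes have independent specializations in $W_0H \subset \V_s$.

For each $\sigma$ with $D_\sigma \neq \varnothing$ put $U_\sigma = D \setminus \bigcup_{i \notin \sigma} D_i$. These open sets cover $D$, and $U_\sigma \cap U_{\sigma'} = U_{\sigma \cap \sigma'}$. The dual complex of a non-empty $U_\sigma$ is a simplex, so by the same resolution its cohomology is $\Z$ in degree zero. Hence every Zariski class is represented by a cocycle on the nerve of this cover, or of any refinement.

Finally, fix projective coordinates $x'_b$ on $X$. By ampleness there are sections $x''_c$ of a power of $\cO(1)$, without common zero, whose non-vanishing loci on $D$ refine the cover $(U_\sigma)$. The products $x'_b x''_c$ are the coordinates of the required embedding.
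\end{proof}

\subsection{From Zariski to de Rham Cohomology}

Let $A$ be a noetherian ring, complete with respect to an ideal $I$, and let $Y$ be a proper $A$-scheme. Put $Y_k = Y \otimes A/I^{k+1}$. Then
\begin{equation}\label{formal}
H^*_\dR(Y/A) = \varprojlim_k H^*_\dR(Y_k/A).
\end{equation}
Indeed, the theorem on formal functions \cite[\S4.1]{EGA} gives an isomorphism between the pro-systems $H^q(Y,\Omega^p)/I^{k+1}$ and $H^q(Y_k,\Omega^p)$. The Artin--Rees lemma and the five lemma extend it to the whole de Rham complex.

All the $Y_k$ have the same underlying space. So the maps $\Z \to \Omega^\bullet_{Y_k/A}$ define a ring homomorphism
\[ \rho : H^*(Y_0,\Z) \longrightarrow H^*_\dR(Y/A), \]
which is functorial in the triple $(Y,A,I)$. The next lemma is our only input at the finite places.

\begin{lem}\label{key}
Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, and $I$ its maximal ideal. Let $\mathcal{Y}$ be a projective $\cO$-scheme with smooth generic fibre $Y$. Let $a \in H^w(\mathcal{Y}_0,\Z)$ with $w \geq 1$, and let $\beta \in H^w_\dR(Y)$ be the image of $\rho(a)$. Then $\int_Z \beta \times \beta = 0$ for every $w$-dimensional subvariety $Z$ of $(Y \times Y)_{\Qb_p}$.
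\end{lem}

\begin{proof}
Enlarge $\cO$ so that $Z$ is defined over its fraction field. Let $\mathcal{Z}$ be the closure of $Z$ in $\mathcal{Y} \times_\cO \mathcal{Y}$, with projections $p_1,p_2$ to $\mathcal{Y}$. As $\mathcal{Z}$ is flat over $\cO$, its special fibre $\mathcal{Z}_0$ has dimension $w < 2w$. Grothendieck's vanishing theorem gives $H^{2w}(\mathcal{Z}_0,\Z) = 0$. Therefore
\[ p_1^*\rho(a) \cup p_2^*\rho(a) = \rho(p_1^*a \cup p_2^*a) = 0 \quad \text{in } H^{2w}_\dR(\mathcal{Z}/\cO). \]
The integral is the trace of the pullback of this class to a resolution of $Z$.
\end{proof}

\section{Realizing $G$-functions}

From here until the end of \S\ref{heights} we assume that $\V$ is absolutely simple and satisfies \eqref{N}, and that $X$ is as in Proposition \ref{cocycles}.

\subsection{Choosing the Parameter}\label{param}

By Riemann--Roch there is a non-constant function on the smooth compactification of $S$ whose only zero is $s_0$, say of order $e$. Adjoin an $e$-th root $t$ of this function. The resulting cover is \'etale above $s_0$, and the zeros $s_1,\dots,s_k$ of $t$ are simple and lie above $s_0$. Pull everything back to this cover. After enlarging $K$ and shrinking $S$, we have:
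\begin{itemize}
\item[-] $t : S \to T$ is finite \'etale of degree $k$, with $T \subset \mathbb{A}^1$ an open neighbourhood of $0$;
\item[-] $s_j \in S(K)$, and Proposition \ref{cocycles} holds at each $s_j$ with the same $\Sigma, a_1, a_2$;
\item[-] $S' = S \setminus \{s_1,\dots,s_k\}$, and $\cV$ is free on $S'$.
\end{itemize}

\subsection{Construction}

Let $\phi_j : \cO(S) \to K[[t]]$ be Taylor expansion at $s_j$. Put $R = \cO_K[[t]]$ and $R_K = R \otimes \Q$.

Suppose $J \subset \{0,\dots,r\}$ is not a face of $\Sigma$. Then $x_J = \prod_{l \in J} x_l$ vanishes on $X_{s_j}$. By the Nullstellensatz, the homogeneous ideal of $X$ contains a form
\begin{equation}\label{nonface}
x_J^{\nu} + \Phi_{J,j}
\end{equation}
with $\nu \geq 1$, where all coefficients of $\Phi_{J,j}$ vanish at $s_j$.

For $h \in \cO(S)$ the series $\phi_j(h)$ is algebraic over $K(t)$. By Eisenstein's theorem, replacing $t$ by $t/M$ for a sufficiently divisible integer $M$ puts $\phi_j(h) - h(s_j)$ in $tR$. We do this for every $j$, for a finite set of generators of $\cO(S)$, and for the coefficients of all the $\Phi_{J,j}$. Then $\phi_j$ takes values in $R_K$.

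Let $\mathcal{X}_j \subset \mathbb{P}^r_R$ be defined by the images under $\phi_j$ of the forms \eqref{nonface} and of generators of the ideal of $X$, the latter multiplied by integers to clear denominators. Then $\mathcal{X}_j \otimes \Q = X \otimes_{\phi_j} R_K$. On the fibre $t=0$ of $\mathcal{X}_j$ we have $x_J^\nu = 0$ for each non-face $J$. The nerve of the standard cover of this fibre is therefore contained in $\Sigma$, and $a_1,a_2$ define Zariski classes on it.

Apply $\rho$ with $(A,I) = (R,tR)$ and tensor with $\Q$. Since $R_K$ is torsion-free over the Dedekind ring $\cO(S)$, it is flat, and we obtain
\[ \alpha_{ij} = \rho(a_i) \in H^w_\dR(\mathcal{X}_j/R) \otimes \Q = \cH \otimes_{\phi_j} R_K \qquad (i = 1,2; \ 1 \leq j \leq k). \]

\begin{lem}\label{taylor}
For each embedding $\iota : K \hookrightarrow \C$, the series $\iota(\alpha_{ij})$ is the Taylor expansion of a holomorphic section of $\cH$ near $s_j$. Away from $s_j$ this section is the flat rational class obtained by specializing $a_i$.
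\end{lem}

\begin{proof}
Work over $\C$ by means of $\iota$. Extend the class of $a_i$ from $X_{s_j}(\C)$ to the preimage of a small disc. Its image under $\Z \to \Omega^\bullet_{X^{\mathrm{an}}/S^{\mathrm{an}}}$ is, by relative GAGA, a holomorphic section of $\cH$ with the stated values. On each infinitesimal neighbourhood of $X_{s_j}$, this section and $\iota(\alpha_{ij})$ both restrict to the image of $a_i$ in de Rham cohomology. They agree by \eqref{formal} over $\C[[t]]$.
\end{proof}

Taking the given embedding of $K$, we see that $\alpha_{1j}$ and $\alpha_{2j}$ are horizontal and linearly independent, and that they lie in $\cV$ once $t$ is inverted. Fix a frame of $\cV$, and let $y_{ij}$ be the coordinate vector of $\alpha_{ij}$. After multiplying the frame by a power of $t^{-1}$ we have $y_{ij} \in R_K^m$.

The entries of $y_{ij}$ have bounded denominators and converge near $0$ at every infinite place. They satisfy the Gauss--Manin system, whose coefficients are algebraic over $K(t)$, so each satisfies a linear differential equation over $K(t)$. Thus they are $G$-functions. We write $y$ for the tuple of all of them.

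\subsection{Evaluation}

Let $L/K$ be finite and $\xi \in S'(L)$, and put $\zeta = t(\xi)$. An embedding $\iota$ of $L$ into $\C$ or some $\Qb_p$ is \emph{relevant} if $|\iota \zeta|$ is less than $1$ and less than the radius of convergence of $\iota(y)$.

\begin{prop}\label{realize}
For each relevant $\iota$ there is a $j$ such that the $\iota$-adic values $y_{1j}(\zeta)$, $y_{2j}(\zeta)$ are the coordinates of classes $\beta_1,\beta_2 \in \cV_\xi \otimes_\iota \C$, respectively $\cV_\xi \otimes_\iota \Qb_p$, with the following property.
\begin{itemize}
\item[(i)] If $\iota$ is archimedean, then $\beta_1$ and $\beta_2$ are rational Betti classes.
\item[(ii)] Otherwise $\int_Z \beta_1 \times \beta_1 = 0$ for every $w$-dimensional subvariety $Z$ of $(X_\xi \times X_\xi)_{\Qb_p}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Join $\zeta$ to a point near $0$ by a path in $T \setminus \{0\}$ which stays in the disc of convergence. The lift of this path starting at $\xi$ ends near some $s_j$. The claim follows from Lemma \ref{taylor} by analytic continuation along the lift.

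(ii) Let $\cO$ be the ring of integers in the completion of $\iota(L)$. Evaluation at $\zeta$ is a homomorphism $R \to \cO$ sending $t$ into the maximal ideal. The algebra $\cO(S) \otimes_{\cO(T)} R_K$ is finite \'etale of degree $k$ over the domain $R_K$. It has the $k$ distinct sections $\phi_j$, so it is $R_K^k$. Hence for some $j$, the map $\phi_j$ followed by evaluation at $\zeta$ is the point $\xi$. Then $\mathcal{X}_j \otimes_R \cO$ is a model of $X_\xi$. By functoriality of $\rho$, the class $\beta_1$ comes from the Zariski cohomology of its special fibre, and Lemma \ref{key} applies.
\end{proof}

\section{Algebraic Relations}

A $w$-dimensional cycle $Z$ on $X_x \times X_x$ defines a bilinear form $b_Z(\beta,\beta') = \int_Z \beta \times \beta'$ on $\V_x$.

\begin{lem}\label{rankone}
Let $x \in \cS$. Some linear combination $b = \sum c_l b_{Z_l}$ has rank one, where the $c_l$ lie in a number field $F \subset \C$ of degree at most $m$. Moreover $x \in S(\Qb)$.
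\end{lem}

\begin{proof}
Let $W$ be a CM summand and $F$ its field of endomorphisms. Extend each $\psi \in F$ by zero on a complementary Hodge summand. By hypothesis $\psi$ is then induced by a correspondence $\Gamma$ of dimension $n$. So
\[ (\beta,\beta') \longmapsto \int_{X_x} \psi(\beta) \cup \beta' \cup \eta^{n-w} \]
is the form $b_Z$ for $Z = \Gamma \cdot p_2^*\eta^{n-w}$. Now $W \otimes F$ is free of rank one over $F \otimes F$, and this algebra has a factor $F$. The corresponding idempotent is an endomorphism of rank one. Since the polarization is non-degenerate, the associated form $b$ has rank one.

Up to algebraic equivalence we may take the $Z_l$ to be defined over the algebraic closure of $K(x)$. If $x$ is transcendental, they spread out over a finite cover of a dense open subset of $S'$. Then the kernel of $b$ is a hyperplane stable under a finite index subgroup of the monodromy. As $m \geq 2$, this contradicts absolute simplicity.
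\end{proof}

\begin{prop}\label{relations}
For each $\xi \in \cS$ there are an extension $L/K(\xi)$, of degree bounded in terms of $m$, and non-zero linear forms $\lambda,\lambda'$ on $\cV_\xi \otimes L$ as follows. For each relevant $\iota$, the classes of Proposition \ref{realize} satisfy:
\begin{itemize}
\item[(i)] $\lambda(e_\iota\beta_1 + e'_\iota\beta_2) = 0$ for some $(e_\iota,e'_\iota) \in L^2 \setminus \{0\}$, if $\iota$ is archimedean;
\item[(ii)] $\lambda(\beta_1)\lambda'(\beta_1) = 0$ otherwise.
\end{itemize}
\end{prop}

\begin{proof}
For a cycle $Z$ over $\Qb$, let $b_Z^\dR$ be the corresponding form on $\cV_\xi \otimes \Qb$. Under every complex embedding it becomes $(2\pi i)^{-w}$ times a rational form. So the $b_Z^\dR$ span a $\Q$-vector space of dimension at most $m^2$. The group $\mathrm{Gal}(\Qb/K(\xi))$ acts on this space through a finite group. By Minkowski's theorem on finite subgroups of $\mathrm{GL}_{m^2}(\Q)$, the order of that group is bounded in terms of $m$. Let $L$ be obtained by adjoining the field $F$ of Lemma \ref{rankone} to the fixed field of the kernel. The form $\sum c_l b^\dR_{Z_l}$ is defined over $L$ and has rank one, so it equals $\lambda \otimes \lambda'$.

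Statement (ii) is now immediate from Proposition \ref{realize}(ii). For (i), note that $(2\pi i)^w \lambda \otimes \lambda'$ takes values in $\iota(F)$ on rational classes. Choose a rational class $\beta'$ with $\lambda'(\beta') \neq 0$. Then $\lambda(\beta_1)$ and $\lambda(\beta_2)$ both lie in the line $\iota(F) \cdot (2\pi i)^{-w}\lambda'(\beta')^{-1}$, so they are linearly dependent over $\iota(F)$.
\end{proof}

\section{Height Bounds for Families over Curves}\label{heights}

We use the theorem of Bombieri \cite{Bom} and Andr\'e \cite[Introduction, Thm.~E]{And89}, in the form given in \cite[\S2]{DO25}.

\begin{thm}[Hasse principle]\label{hasse}
For a tuple $y$ of $G$-functions there are constants $c_1,c_2$ with the following property. Let $L$ be a number field containing the coefficients of $y$, let $\zeta \in L^\times$, and let $P \in L[Y]$ be homogeneous of degree $\delta \geq 1$. Suppose that
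\begin{itemize}
\item[(a)] $P(y(\zeta)) = 0$ at every relevant embedding of $L$; and
\item[(b)] there is no $\widetilde{P} \in \Qb[t][Y]$, homogeneous of degree $\delta$ in $Y$, with $\widetilde{P}(t,y(t)) = 0$ and $\widetilde{P}(\zeta,Y) = P$.
\end{itemize}
Then the absolute logarithmic height of $\zeta$ is at most $c_1\delta^{c_2}$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

Lemma \ref{rankone} gives $\cS \subset S(\Qb)$. Fix $\xi \in \cS$ and put $\zeta = t(\xi)$.

\subsubsection{The Global Relation}

Use the frame to regard $\lambda$ and $\lambda'$ as linear forms on $L^m$. Let $Y_{ij}$ be a vector of variables corresponding to $y_{ij}$, and set
\[ P = \prod_{j=1}^k \Big( \lambda(Y_{1j})\,\lambda'(Y_{1j}) \prod_{\iota} \lambda(e_\iota Y_{1j} + e'_\iota Y_{2j}) \Big), \]
where $\iota$ runs over the relevant archimedean embeddings of $L$. Condition (a) holds by Proposition \ref{relations}. The degree of $P$ is at most $k(2+[L:\Q])$, which is $O([K(\xi):K])$.

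\subsubsection{Ruling out Functional Relations}

Suppose $\widetilde{P}$ is as in (b). Near $t=0$, the tuples $(\alpha_{1j})_j$ and $(\alpha_{2j})_j$ are flat sections of the local system $t_*\V_\C$ on $T \setminus \{0\}$. Continue them along a path to $\zeta$. We get linearly independent vectors $\beta_{1j},\beta_{2j} \in \V_{\xi_j} \otimes \C$, where $\xi_1,\dots,\xi_k$ are the points above $\zeta$. The frame identifies each of these fibres with $\C^m$.

Consider the loops at $\zeta$ which fix every $\xi_j$. Let $G$ be the identity component of the Zariski closure of their image in $\prod_j \mathrm{GL}(\V_{\xi_j} \otimes \C)$. These loops have finite index in the fundamental group, so $G$ acts irreducibly on each $\V_{\xi_j} \otimes \C$.

The identity $\widetilde{P}(t,y(t))=0$ persists under analytic continuation, so $P$ vanishes on the $G$-orbit of $(\beta_{ij})$. That orbit is irreducible, so one linear factor of $P$ vanishes on it. This means that, for some $j$, the $G$-orbit of a non-zero vector $e\beta_{1j} + e'\beta_{2j}$ lies in a hyperplane, which contradicts irreducibility. Thus (b) holds.

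\subsubsection{Conclusion}

By Theorem \ref{hasse}, the height of $t(\xi)$ is at most a constant times a power of $[K(\xi):K]$. Since $t$ is non-constant, every Weil height on $S$ is at most a linear function of this height. \qed

\begin{rem}
The proof applies whenever \eqref{N} holds at some point of the smooth compactification of $S'$, since the family may be extended over that point by taking a closure in projective space.
\end{rem}

\section{Pila--Zannier for CM Factors}

\begin{prop}\label{PZ}
Let $X \to S$ be a principally polarized abelian scheme of relative dimension $g \geq 2$ over a smooth curve over $K$, with monodromy Zariski dense in $\mathrm{Sp}_{2g}$. Let $\cS$ be the set of points where the fibre has a CM factor. If $\cS$ satisfies the conclusion of Theorem \ref{main}, then it is finite.
\end{prop}

Take $\theta$ to be ample. For $\xi \in \cS$ put $d = [K(\xi):K]$. Call a quantity \emph{small} if it is at most $cd^c$ with $c$ independent of $\xi$. The Faltings height of $X_\xi$ is at most linear in $\theta(\xi)$ \cite{Fal}, so it is small.

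Let $\mathcal{F}$ be Siegel's fundamental domain in the upper half-space $\mathbb{H}_g$. Let $A$ be a principally polarized abelian variety over a number field of degree $d'$, with period matrix $\tau \in \mathcal{F}$ at some embedding. We use two standard estimates. Each of the following is bounded by a polynomial, depending only on $g$, in $d'$ and $\max(1,h_{\mathrm{Fal}}(A))$:
\begin{itemize}
\item[-] the discriminant of $\mathrm{End}(A_{\Qb})$ for the Rosati form $\operatorname{tr}(\psi\psi^\dagger)$ \cite{MW};
\item[-] the entries of $\operatorname{Im}\tau$, by Masser's matrix lemma (see \cite{Aut}).
\end{itemize}

\begin{lem}\label{eigen}
Let $\xi \in \cS$, and let $\tau \in \mathcal{F}$ be a period matrix of $X_\xi$. There are $u,u' \in \Qb^g$ with $u \neq 0$ and $\tau u = u'$, whose coordinates have degree at most $2g$ and small multiplicative height.
\end{lem}

\begin{proof}
Identify $H_1(X_\xi,\Z)$ with $\Z^{2g}$ so that the period map is $(u,u') \mapsto \tau u - u'$. The Gram matrix of the positive definite Riemann form has determinant $1$ and small entries. The Rosati form is the square of the Hilbert--Schmidt norm attached to it, and is integral on $\mathrm{End}(X_\xi)$. By Minkowski's second theorem, $\mathrm{End}(X_\xi) \otimes \Q$ has a basis of endomorphisms of small norm. These are integer matrices with small entries.

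As in Lemma \ref{rankone}, some complex combination of this basis is an idempotent of rank one, and so has a simple eigenvalue. Monic polynomials of degree $2g$ without a simple root form a Zariski closed set. So the combinations without a simple eigenvalue lie in a hypersurface of degree bounded in terms of $g$. Hence some combination $\psi$, with integer coefficients bounded in terms of $g$, has a simple eigenvalue $\mu$.

The $\mu$-eigenline is stable under the complex structure. After replacing $\mu$ by $\bar{\mu}$ if necessary, it lies in the kernel of the period map on $\C^{2g}$. Take for $(u,u')$ a non-zero column of the adjugate of $\psi - \mu$. Its coordinates are algebraic integers in $\Q(\mu)$ with small conjugates. Finally $u \neq 0$, since $\tau u = u'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PZ}]
Let $\widetilde{C} \subset \mathbb{H}_g$ be the preimage of the closure of the image of $S$ in $\cA_g$. By \cite{PS}, the set
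\[ \mathcal{D} = \{ (u,u',\tau) : u \neq 0,\ \tau u = u',\ \tau \in \widetilde{C} \cap \mathcal{F} \} \]
is definable in $\mathbb{R}_{\mathrm{an,exp}}$. We apply \cite[Cor.~7.2]{HP} to it, which says the following. For each $\epsilon > 0$ there is $c_\epsilon$ such that, if more than $c_\epsilon B^\epsilon$ values of $\tau$ occur among the points of $\mathcal{D}$ with $(u,u')$ of degree at most $2g$ and height at most $B$, then $\mathcal{D}$ contains a continuous path along which $(u,u')$ is semialgebraic and $\tau$ is non-constant.

The $d$ conjugates of $\xi$ lie in $\cS$, and $S \to \cA_g$ has fibres of bounded size. So Lemma \ref{eigen} supplies at least a constant times $d$ values of $\tau$, with $B$ small. If $d$ is unbounded on $\cS$, a suitable choice of $\epsilon$ gives such a path.

Along the path, $(u,u')$ lies in a complex algebraic set of dimension at most one. For fixed $(u,u')$ with $u \neq 0$, the equation $\tau u = u'$ has codimension $g \geq 2$ among symmetric matrices. Hence $\tau$ stays in an algebraic hypersurface. This hypersurface contains uncountably many points of the analytic curve $\widetilde{C}$, and so contains one of its irreducible components. That component is stable under a conjugate of the monodromy group. Its Zariski closure in the Lagrangian Grassmannian is therefore stable under $\mathrm{Sp}_{2g}(\C)$, which acts transitively. This is a contradiction.

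So $d$ is bounded on $\cS$. Then so is $\theta$, and Northcott's theorem concludes the proof.
\end{proof}

\section{Applications}

\subsection{Families of Abelian Varieties}

We prove Theorem \ref{abelian}. Adding a level structure gives a principally polarized abelian scheme over a smooth curve covering $C$. Since $C$ is Hodge-generic, the monodromy is Zariski dense in $\mathrm{Sp}_{2g}$ \cite{And92}.

Suppose first that $C$ is defined over $\Qb$. With $w=1$, the local system $\V$ is absolutely simple and satisfies \eqref{N}, and its Hodge endomorphisms are algebraic. The height bound of \S\ref{heights} applies, and Proposition \ref{PZ} gives finiteness.

Otherwise we argue as in \cite[\S8.1]{Urb}. The smallest $\Qb$-subvariety $V \subset \cA_g$ containing $C$ is Hodge-generic of dimension at least two. Each point with a CM factor lies on a special subvariety of codimension at least $g \geq 2$, and these are defined over $\Qb$. Consider the components of their intersections with $V$.

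The components of codimension one in $V$ are atypical and of positive dimension. In a Hodge-generic subvariety of $\cA_g$ such components are not Zariski dense, by \cite[Thm.~3.1]{BKU} and the simplicity of $\mathrm{PGSp}_{2g}$. So there are finitely many of them, and each meets $C$ in a finite set.

For the remaining components we use \cite[Thm.~1.2]{CGMM}: a complex curve in affine space which lies on no $\Qb$-hypersurface has only finitely many points on $\Qb$-subvarieties of codimension at least two. Apply this to the image of $C$ under a Noether normalization, over $\Qb$, of an affine open subset of $V$. \qed

\begin{rem}
In \cite[Thm.~1.3]{Urb} the hypothesis is that a Hodge-generic abelian family has two independent vanishing cycles of degree one. Then $N$ has rank at least two by Lemma \ref{vanishing}. After a finite base change and an isogeny the family is principally polarized, and Theorem \ref{abelian} applies.
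\end{rem}

\subsection{Families of Curves}

We prove Theorem \ref{curves}. The Torelli map has finite fibres, so the closure of the image of $C$ is a Hodge-generic curve in $\cA_g$. Take a branch of $C$ through a stable curve $C_1 \cup \cdots \cup C_\ell$ in $\mathcal{B}$. The rank of the monodromy logarithm on this branch is the toric rank of the generalized Jacobian. This equals $g - \sum g(C_i)$, which is at least two, so Theorem \ref{abelian} applies. \qed

\end{document}
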